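\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sK}{\mathsf K}
\newcommand{\sC}{\mathsf C}
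\numberwithin{equation}{section}

\begin{document}

\title[Tangent cones and linear regularity bounds]{Tangent cones and linear bounds for the Castelnuovo--Mumford regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regularity of singular varieties in a fixed projective space can grow like a high power of the degree. We show that this cannot happen once finitely many local numerical invariants are bounded. In characteristic zero, the regularity of a homogeneous ideal is at most linear in the degree of its generators, with a slope depending only on the number of variables and the regularity of the tangent cones of its projective scheme. The regularity of a variety is at most linear in its degree, with a slope depending only on the ambient dimension, local Betti numbers, and lengths of certain local linear sections. The analytic types of the singularities need not lie in a bounded family, and the dimension of the singular locus is unrestricted.
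\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed of characteristic zero, and a \emph{variety} is an integral scheme of finite type over $\Bbbk$. Let $S=\Bbbk[x_0,\ldots,x_r]$. The \emph{regularity} of a finitely generated graded $S$-module $M$ is
$$
\reg M=\max\{j:\operatorname{Tor}^S_i(M,\Bbbk)_{i+j}\neq0\text{ for some }i\}.
$$
For a variety $X\subset\PP^r$ with homogeneous ideal $I(X)$ one puts $\reg X=\reg I(X)$. Much of the work on this invariant was guided by the following statement.

\begin{Conj}[Eisenbud--Goto \cite{EG}]
A nondegenerate variety $X\subset\PP^r$ satisfies $\reg X\leq\deg X-\codim X+1$.
\end{Conj}

It is true for curves \cite{GLP} and smooth surfaces \cite{Laz}. Bounds that are linear in the degree, or in the degrees of defining equations, are known for
\begin{enumerate}
\item smooth varieties \cite{BM,BEL}, and unsaturated ideals defining them \cite{EHL},
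\item varieties with isolated singularities \cite{Cha},
\item local complete intersections with rational or log canonical singularities \cite{CU,dFE}, and
\item threefolds with rational singularities \cite{NP}.
\end{enumerate}
For general singularities there are bounds that are doubly exponential in the dimension of the singular locus \cite{Fall}.

McCullough and Peeva disproved the conjecture \cite{MP}. Choe \cite{Choe} then used unprojections to construct $n$-folds, in any fixed codimension at least two, whose regularity grows at least like $(\deg X)^{\lfloor(n+1)/2\rfloor}$ for $n\geq3$. Counterexamples exist for surfaces as well \cite{HK}. One would like to know which singularities separate the two kinds of behavior; see for instance \cite{BM,MPS}. Choe traced the large regularity of his examples to a tangent cone of large regularity \cite[Remark 5.1]{Choe}.

Our first theorem shows that, when regularity is compared with the degree of the equations, such tangent cones are the only source of superlinear growth. By the regularity of the tangent cone of a scheme $Z\subset\PP^r$ at $x$ we mean that of $\operatorname{gr}\OO_{Z,x}$ over the polynomial ring $\operatorname{gr}\OO_{\PP^r,x}$.

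\begin{Thm}\label{equations}
For all $r$ and $\rho$ there is a constant $C(r,\rho)$ with the following property. Let $I\subset S$ be a homogeneous ideal generated in degrees at most $\lambda$, where $\lambda\geq1$. If every tangent cone of the projective scheme $V(I)$ has regularity at most $\rho$, then
$$
\reg I\leq C(r,\rho)\,\lambda.
$$
\end{Thm}

The ideal need not be saturated, and $V(I)$ need not be reduced or equidimensional.

To compare the regularity with the degree of a variety we use slightly more local information. For an ideal $\fa$ at a point of a projective or affine space, let $\ell_i(\fa)$ be the least colength of the restriction of $\fa$ to an $i$-dimensional linear space through the point. If $i$ exceeds the ambient dimension, put $\ell_i(\fa)=0$ for the unit ideal and $\ell_i(\fa)=\infty$ otherwise. Thus $\ell_i(\fa)$ is finite exactly when $\fa$ has height at least $i$.

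Let $X\subset\PP^r$ be a variety of codimension $e\geq1$, and let $(G,\partial)$ be the minimal free resolution of $\OO_{X,x}$ over $\OO_{\PP^r,x}$. Write $\fa_i$ for the ideal of minors of $\partial_i$ of size $\rank\partial_i$. So $\fa_1$ is the ideal of $X$, and $\fa_i$ defines the locus where the projective dimension is at least $i$. Let $\fj$ be generated by $\fa_1$ and the $e\times e$ minors of its Jacobian matrix. We set
\begin{equation}\label{nu}
\nu(X,x)=\max\Bigl\{\max_i\rank G_i,\ \ell_e(\fa_1),\ \ell_{e+1}(\fj),\ \max_{i>e}\ell_{i+1}(\fa_i)\Bigr\}.
\end{equation}
This number is finite because $X$ is reduced and equidimensional.

\begin{Thm}\label{degree}
For all $r$ and $\nu$ there is a constant $C'(r,\nu)$ such that every variety $X\subset\PP^r$ with $\nu(X,x)\leq\nu$ for all $x\in X$ satisfies
$$
\reg X\leq C'(r,\nu)\deg X.
$$
\end{Thm}

In several cases the hypotheses reduce to bounds on familiar numbers.

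\begin{Cor}\label{mult}
For all $r$ and $\mu$ there is a constant $C$ such that the following hold.
\begin{enumerate}
\item If $I\subset S$ is generated in degrees at most $\lambda$, and $V(I)$ is locally Cohen--Macaulay with all points of multiplicity at most $\mu$, then $\reg I\leq C\lambda$.
\item If all tangent cones of a variety $X\subset\PP^r$ are reduced of degree at most $\mu$, then $\reg X\leq C\deg X$.
\item If a variety $X\subset\PP^r$ is locally Cohen--Macaulay, and both the multiplicity and $\ell_{e+1}(\fj)$ are at most $\mu$ at every point, then $\reg X\leq C\deg X$.
\end{enumerate}
\end{Cor}

These conditions do not confine the singularities to a bounded family. For example, all the double points $uv=f(w_1,\ldots,w_{r-2})$ with $f\neq0$ have $\nu\leq2$, although their singular loci are those of arbitrary hypersurfaces. On the other hand, our constants come from a compactness argument and are not explicit. We do not settle the Eisenbud--Goto conjecture for smooth varieties.

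Both theorems follow from one vanishing theorem. We stratify $\PP^r$ by a bounded number of forms of degree $O(\lambda)$, built from derivatives of the equations. Along each stratum, the free resolution of our module is described by jets of bounded order, and this produces an annihilator of its cohomology. The strata may be very singular. We handle them as divisors on a generically finite cover, where Kawamata--Viehweg vanishing applies. The passage from annihilators to vanishing is in the spirit of Chardin \cite{Cha} and of Koll\'ar's effective Nullstellensatz \cite{Kol}, and the use of vanishing theorems on a blowup follows \cite{BEL,EL}. The determination of a tangent cone by a finite jet of a resolution goes back to Eisenbud \cite{Eis}, and the use of ultraproducts for uniform bounds to van den Dries and Schmidt \cite{vdDS}.

Section~\ref{secjets} contains the local algebra. Section~\ref{secvanishing} proves the vanishing theorem. In Section~\ref{secproof} we deduce the results above and give an example. We keep the following conventions.
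\begin{itemize}
\item Points are closed points, and the unit ideal has infinite height.
\item We write $\xi=(\xi_0,\ldots,\xi_r)$ for a second set of variables, and $\fn=(\xi_0,\ldots,\xi_r)$.
\item Complexes are indexed homologically, and $H^i$ of a complex of sheaves is its hypercohomology.
\end{itemize}

\section{Free resolutions and their jets}\label{secjets}

\subsection{Ideals of minors}

Consider a complex $G$ of finite free modules over a regular local ring, in degrees $0,\ldots,p$, with $\rank G_i=r_i+r_{i+1}$ for $i\geq1$ and $r_{p+1}=0$. Let $\fa_i$ be the ideal of $r_i\times r_i$ minors of $\partial_i$. By the Buchsbaum--Eisenbud criterion \cite{BE}, the complex $G$ is a resolution of $H_0(G)$ if and only if each $\fa_i$ has height at least $i$. Adding trivial complexes to $G$ does not change the $\fa_i$.

The condition $\ell_i(\fa)\leq\nu$ is open and depends only on finitely many Taylor coefficients of generators of $\fa$. Indeed, by Nakayama's lemma an ideal has colength at most $\nu$ if and only if it does so modulo the $(\nu+1)$-st power of the maximal ideal. This is an open condition on the coefficients and the linear space, and the projection to the space of coefficients is open.

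\begin{Lem}\label{cone}
Suppose that the tangent cone of $Z\subset\PP^r$ at $x$ has regularity at most $\rho$. Then the Betti numbers of $\OO_{Z,x}$ over $\OO_{\PP^r,x}$ and the numbers $\ell_i(\fa_i)$ are bounded in terms of $r$ and $\rho$. If moreover $Z$ is a variety and the tangent cone is reduced, then $\nu(Z,x)$ is bounded in terms of $r$ and $\rho$.
\end{Lem}

\begin{proof}
The minimal graded resolution $G^*$ of the tangent cone has bounded ranks and degrees. It lifts to a filtered free resolution $G$ of $\OO_{Z,x}$ with associated graded complex $G^*$; see \cite{RS}. The nonzero minors of $G^*$ are initial forms of minors of $G$, so $\ell_j(\fa_i(G))\leq\ell_j(\fa_i(G^*))$ for all $i,j$. A homogeneous ideal of height at least $j$ generated in degrees at most $D$ has $\ell_j\leq D^j$. This proves the first assertion.

In the second case the tangent cone is reduced of pure codimension $e=\codim Z$. Its Jacobian ideal then has height at least $e+1$, and $\fa_i(G^*)$ has height at least $i+1$ for $i>e$. The same comparison bounds all the numbers in \eqref{nu}.
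\end{proof}

\subsection{Templates}

In each of our applications a module is determined by a row $\varphi$ of forms. It is the module of syzygies of $\varphi$ in one case and the radical of $(\varphi)$ in the other. The next definition records what the two cases share.

\begin{Def}\label{template}
A \emph{template} consists of
\begin{enumerate}
\item[(a)] finitely many unknown matrices of fixed sizes, among them a row $\varphi$ and matrices $\psi_0,\ldots,\psi_p$, regarded as maps of free modules
$$
0\longrightarrow F_p\xrightarrow{\psi_p}\cdots\xrightarrow{\psi_1}F_0\xrightarrow{\psi_0}E;
$$
\item[(b)] finitely many polynomial equations over $\Bbbk$ in the entries, including $\psi_{i-1}\psi_i=0$;
\item[(c)] a Zariski open condition, defined over $\Bbbk$, on finitely many coefficients of the entries, viewed as power series in $\xi$.
\end{enumerate}
A \emph{solution} over an algebraically closed field $K\supseteq\Bbbk$ is a choice of matrices over $K[[\xi]]$ satisfying (b) and (c). We require the following.
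\begin{enumerate}
\item[(T1)] For every solution, $F$ is a resolution of $M=\im\psi_0\subseteq E$.
\item[(T2)] Two solutions over $K$ with the same $\varphi$ have the same $M$.
\item[(T3)] The conditions (b) and (c) are invariant under the following action of $\mathbb G_m^2$. The element $(\sigma,t)$ replaces $\xi$ by $t\xi$ and multiplies each matrix by a fixed power of $\sigma$, the exponent being $1$ for $\varphi$ and $0$ for the $\psi_i$.
\end{enumerate}
\end{Def}

Fix a template. For large $J$, let $U_J$ be the $\Bbbk$-scheme of finite type that parametrizes matrices modulo $\fn^J$ satisfying (c), and satisfying (b) modulo $\fn^J$. A point of $U_J$ need not lift to a solution. For a solution, let $\ini M$ be the graded $K[\xi]$-module spanned by the forms of lowest degree of the elements of $M\subseteq E$.

\begin{Lem}[cf.\ \cite{Eis}]\label{initial}
There is an integer $\rho_0\geq0$ such that $\reg\ini M\leq\rho_0$ for all solutions over all $K$.
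\end{Lem}

\begin{proof}
Otherwise there are solutions over fields $K_n$, with matrices $\psi_{i,n}$ and modules $M_n$, such that $\reg\ini M_n\to\infty$. Let $K$ be a nonprincipal ultraproduct of the $K_n$. Taking the class of each sequence of coefficients gives a solution over $K$, with matrices $\psi_i$ and module $M$.

Let the columns of a matrix $f$ be a standard basis of $M$, and let $f^*$ be the matrix of their initial forms. Choose a matrix $Z^*$ of homogeneous generators for the syzygies of $f^*$, and lift it to a matrix $Z$ with $fZ=0$. By (T1) there are matrices $A,B,P,Q$ such that
$$
f=\psi_0A,\qquad \psi_0=fB,\qquad AZ=\psi_1P,\qquad 1-AB=\psi_1Q.
$$
Take $j\geq1$ larger than the degrees of all columns of $f^*$ and $Z^*$. Let $\Lambda\subset K$ be a finitely generated $\Bbbk$-algebra containing the coefficients of degree less than $j$ of all these matrices. By generic freeness we may enlarge $\Lambda$ so that a finite graded resolution beginning with $f^*,Z^*$ is defined over $\Lambda$ and remains a resolution under every specialization of $\Lambda$ to a field. We may also assume that the columns of $f^*$ remain nonzero.

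For all $n$ in a set of the ultrafilter there is a homomorphism $\Lambda\to K_n$ taking $\psi_i$ to $\psi_{i,n}$ modulo $\fn^j$. Let $A_n,B_n,P_n,Q_n,Z_n$ be the images of the truncated matrices, and put $f_n=\psi_{0,n}A_n$. Since $1-A_nB_n\equiv\psi_{1,n}Q_n$ modulo $\fn$, Nakayama's lemma shows that the columns of $f_n$ generate $M_n$. The columns of
$$
f_nZ_n=\psi_{0,n}(A_nZ_n-\psi_{1,n}P_n)
$$
lie in $\fn^jM_n$. So $Z_n$ can be corrected by entries in $\fn^j$ to a matrix of syzygies of $f_n$. Thus all syzygies of the initial forms of $f_n$ lift, which means that $f_n$ is a standard basis. It follows that $\ini M_n$ is resolved by a specialization of our fixed graded resolution. Its regularity is therefore bounded for infinitely many $n$, a contradiction.
\end{proof}

Put $q=\rho_0+r+2$. Let $R$ be a ring, and let $F\to E$ be a complex of finite free $R[\xi]/\fn^q$-modules as in (a). For $j\leq q$ write $F^j=F/\fn^jF$ and $E^j=E/\fn^jE$. For an $R$-module $L$ set
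$$
M^j(L)=\im\bigl(F_0^j\otimes_RL\to E^j\otimes_RL\bigr).
$$
The Koszul differential of $\xi$ gives two truncated Koszul complexes. The first, $\sK(F)$, is the total complex with terms $\bigwedge^i\Bbbk^{r+1}\otimes F^{q-i}$. The second, $\sC(L)$, has the term $\bigwedge^i\Bbbk^{r+1}\otimes M^{q-i}(L)$ in degree $i$, for $0\leq i\leq r+1$. There are natural maps
\begin{equation}\label{zigzag}
F^1\otimes_RL\longleftarrow\sK(F)\otimes_RL\xrightarrow{\ \kappa_L\ }\sC(L).
\end{equation}
The left map is always a quasi-isomorphism. Indeed, for a single free module, $\sK$ is the sum of the Koszul strands of degrees less than $q$, and those of positive degree are split exact.

\begin{Prop}\label{finite}
There is an integer $J\geq q$ such that, at every point of $U_J$,
\begin{enumerate}
\item the map $\kappa_\Bbbk$ is a quasi-isomorphism, and
\item the subspaces $M^j(\Bbbk)\subseteq E^j$, for $j\leq q$, depend only on $\varphi$ modulo $\fn^J$.
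\end{enumerate}
\end{Prop}

\begin{proof}
First take a solution over $K$. The Koszul complex of $\xi$ on $M$ surjects onto $\sC(K)$. The kernel has a complete filtration whose quotients are the strands of degree at least $q$ of the Koszul complex of $\ini M$. These are exact by Lemma~\ref{initial}, so the surjection is a quasi-isomorphism. By (T1), the Koszul complex of $F$ maps quasi-isomorphically to that of $M$. It also maps quasi-isomorphically to $\sK(F)$, since both compute $F^1$. Hence $\kappa_K$ is a quasi-isomorphism.

Now suppose that for arbitrarily large $J$ there is a point of $U_J$ violating (1), or a pair of points violating (2). An ultraproduct gives a solution, or a pair of solutions with the same $\varphi$. The violation persists, because it is expressed by ranks of finitely many matrices in the coefficients of degree less than $q$. This contradicts the first paragraph or (T2).
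\end{proof}

\section{Annihilators and vanishing of cohomology}\label{secvanishing}

\begin{Def}
Let $M\subseteq E=S^b$ be a graded submodule, and let $\varphi$ be a row of forms of degree $\lambda\geq1$. The pair $(M,\varphi)$ \emph{fits} a template if the following holds at each point $x\in\mathbb A^{r+1}\setminus0$. The row $\varphi$ extends to a list of matrices over $\OO_{\mathbb A^{r+1},x}$ that satisfy (b), whose Taylor expansions at $x$ satisfy (c), and in which the $\psi_i$ form a free resolution of $M_x\subseteq E_x$.
\end{Def}

No bound is assumed on the degrees of the local matrices.

\begin{Thm}\label{vanishing}
For every template there is a constant $C$ such that every pair $(M,\varphi)$ fitting it satisfies
$$
H^i(\PP^r,\widetilde M(k))=0\quad\text{for all }i\geq1\text{ and }k\geq C\lambda.
$$
\end{Thm}

We prepare for the proof by stratifying the space of jets of $\varphi$. Fix $J$ as in Proposition~\ref{finite}. Let $Y$ be the affine space of rows $\varphi$ modulo $\fn^J$. Its coordinate ring $\Bbbk[Y]$ is bigraded, a coefficient of $\xi^\alpha$ having bidegree $(1,|\alpha|)$. By (T3) the projection $U_J\to Y$ is $\mathbb G_m^2$-equivariant. We use the monomial basis of $E^j$.

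\begin{Prop}\label{strata}
There are bihomogeneous $g_0,\ldots,g_{s-1}\in\Bbbk[Y]$ with no common zero, and square matrices $p_{a,j}$ over $\Bbbk[Y]$, for $0\leq a<s$ and $1\leq j\leq q$, with the following properties.
\begin{enumerate}
\item At each point of $U_J$ where $g_0=\cdots=g_{a-1}=0$ and $g_a\neq0$, the matrix $p_{a,j}/g_a$ is a projection of $E^j$ onto $M^j(\Bbbk)$.
\item An entry of $p_{a,j}$ in a row with monomial $\xi^\alpha$ and a column with monomial $\xi^\beta$ has bidegree $\deg g_a+(0,|\alpha|-|\beta|)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $Y'\subseteq Y$ be the image of $U_J$, an invariant constructible set. Suppose that $g_0,\ldots,g_{a-1}$ have been chosen and have a nonempty zero set. Take an irreducible component $Z$ of this set; it is invariant. If $Y'\cap Z$ is not dense in $Z$, choose a bihomogeneous $g_a$ that vanishes on $Y'\cap Z$ and on the other components but not on $Z$. Put $p_{a,j}=0$. Then (1) is vacuous.

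Otherwise $Y'$ contains a dense open subset of $Z$. By Proposition~\ref{finite}, each $M^j(\Bbbk)$ is an equivariant function from $Y'$ to a disjoint union of Grassmannians. Its graph is constructible. As the characteristic is zero, it is a morphism on an invariant dense open subset of $Z$ contained in $Y'$. After shrinking this subset, we may assume that $M^j(\Bbbk)$ has a fixed complement spanned by basis monomials. The entries of the projection along this complement are regular functions of bidegrees $(0,|\alpha|-|\beta|)$.

Choose a bihomogeneous $g_a$, nonzero on $Z$, that vanishes on the other components and on the part of $Z$ outside these open sets. Replace it by a power that clears all denominators, and lift the numerators to $\Bbbk[Y]$. In either case the zero set becomes smaller, so the process ends.
\end{proof}

Cover $U_J$ by finitely many affine open sets $\Spec B$, and put
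$$
B_a=B/\sqrt{(g_0,\ldots,g_{a-1})B}.
$$
Each $B_a$ carries the universal truncated complex, so \eqref{zigzag} is defined for $B_a$-modules.

\begin{Lem}\label{exponent}
There is an integer $N\geq1$ such that, for all $B$, $a$, $j$ and every $B_a$-module $L$,
\begin{enumerate}
\item the $N$-th power of $\ker(B\to B_a)$ lies in $(g_0,\ldots,g_{a-1})B$;
\item the matrix $g_a^Np_{a,j}$ maps $E^j\otimes L$ into $M^j(L)$, and acts on $M^j(L)$ as $g_a^{N+1}$;
\item $g_a^N$ annihilates the homology of the cone of $\kappa_L$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) holds because $B$ is Noetherian. Write $R=B_a$ and $g=g_a$. The ring $R_g$ is reduced and of finite type, so Proposition~\ref{strata} implies that $p_{a,j}/g$ is idempotent over $R_g$ and fixes $M^j(R_g)$. By Nakayama's lemma its image equals $M^j(R_g)$. Thus $M^j(R_g)$ is a direct summand, and its formation commutes with base change. The cone of $\kappa_{R_g}$ is then a bounded complex of finite projective modules. It is exact at every point by Proposition~\ref{finite}, hence contractible.

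Clearing denominators, we find $N_0$ such that (2) holds for $L=R$ and $N=N_0$, and such that $g^{N_0}$ is null-homotopic on the cone of $\kappa_R$. Tensor with $L$. The map $M^j(R)\otimes L\to M^j(L)$ is surjective, which gives (2) for $L$, and its kernel is annihilated by $g^{N_0+1}$. This gives (3) with $N=2N_0+1$. All three statements persist when $N$ increases, and there are finitely many choices of $B,a,j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
In this proof, \emph{$k$ is large} means that $k\geq C\lambda$, for a constant $C$ independent of $(M,\varphi)$ and $\lambda$. The constant may increase finitely many times.

\emph{Step 1: a cover of $\PP^r$.} Let $\tau\colon S\to S[\xi]$ be the Taylor map $f(x)\mapsto f(x+\xi)$. The coefficients of $\xi^\alpha$ in $\tau(\varphi)$ are forms of degree $\lambda-|\alpha|$. Substituting them turns an element of $\Bbbk[Y]$ of bidegree $(v,w)$ into a form of degree $v\lambda-w$, possibly zero. We keep the names $g_a$ and $p_{a,j}$ for the results. The $g_a$ have degree $O(\lambda)$. Let $\fq_a\subseteq\OO_{\PP^r}$ be generated by $g_0,\ldots,g_{a-1}$, so that $\fq_0=0$ and $\fq_s=\OO_{\PP^r}$.

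Adjoin to the function field of $\PP^r$ the $N$-th roots of the nonzero functions $g_a/x_i^{\deg g_a}$. Choose a smooth projective model $\pi\colon W\to\PP^r$ of this field on which every nonzero $\fq_a$ becomes invertible. Locally $\fq_a\OO_W$ is generated by one of those functions. Hence
$$
\fq_a\OO_W=\OO_W(-ND_a)
$$
for an effective divisor $D_a$. If $\fq_a=0$, we put $D_a=W$ as a subscheme. Note that $D_s$ is empty. Twists on $W$ are taken with respect to $\pi^*\OO_{\PP^r}(1)$.

For nonnegative integers $c=(c_b)$, indexed by the $b$ with $\fq_b\neq0$, put
$$
\cN_{a,c}=\omega_W\Bigl(-\sum_bc_bD_b\Bigr)\otimes\OO_{D_a}.
$$
The line bundle $\OO_W(-ND_b)(k)$ is globally generated for large $k$. Kawamata--Viehweg vanishing, together with the restriction sequence of $D_a$ when $D_a\neq W$, gives
\begin{equation}\label{KV}
H^i(W,\cN_{a,c}(k))=0\quad\text{for $i\geq1$ and large $k$}.
\end{equation}
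Here and below the constant may depend on a bound for $c$.

\emph{Step 2: annihilators.} Let $F$ be a finite graded free resolution of $M$. We use the same letter for the corresponding complex of vector bundles on $W$. Write $\cN=\cN_{a,c}$ and $g=g_a$, where $a<s$. We claim that multiplication by $g^m$, for $m=(2r+3)(N+1)$, is zero on
\begin{equation}\label{groups}
H^i(W,F\otimes\cN(k))\quad\text{for $i\geq1$ and large $k$}.
\end{equation}

Extend scalars in $F\to E$ along $\tau$, give $\xi$ degree one, and form \eqref{zigzag} over $R=S$. This gives maps of complexes of sheaves
$$
F\otimes\cN\longleftarrow\sK(F)\otimes\cN\xrightarrow{\ \kappa_\cN\ }\sC(\cN),
$$
of which the first is a quasi-isomorphism. The terms of $\sC(\cN)$ are sums of bounded twists of the sheaves $M^j(\cN)\subseteq E^j\otimes\cN$. By Proposition~\ref{strata}(2), the matrix $p_{a,j}$ is a homogeneous map $E^j\to E^j(\deg g)$.

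We check that the conclusions (2) and (3) of Lemma~\ref{exponent} hold for $\cN$. Let $w\in D_a$ be a point with, say, $x_0(\pi(w))\neq0$. Let $x\in\mathbb A^{r+1}$ be the point over $\pi(w)$ with $x_0=1$. Trivializing by $x_0$ gives a homomorphism $\OO_{\mathbb A^{r+1},x}\to\OO_{W,w}$. Applying $\tau$ to the local matrices at $x$ gives a morphism $\Spec\OO_{\mathbb A^{r+1},x}\to U_J$; the open condition holds on this local scheme because it holds at its closed point. We obtain a homomorphism $B\to\OO_{W,w}$ for one of our rings $B$.

If $h$ is the image of an element of $\ker(B\to B_a)$, then $h^N\in\fq_a\OO_{W,w}$, and therefore $h$ vanishes on the scheme $D_a$. This is the reason for extracting roots in Step 1. Thus $\cN_w$ is a $B_a$-module. The local resolution at $x$ is homotopy equivalent to $F_x$ over $M_x$. So the two resolutions give the same modules $M^j(\cN_w)$ and homotopy equivalent cones of $\kappa$. Lemma~\ref{exponent} now applies to every stalk.

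Consequently multiplication by $g^{N+1}$ on $M^j(\cN)$ factors through $E^j\otimes\cN$, which is a sum of bounded twists of $\cN$. By \eqref{KV} it annihilates the higher cohomology of $M^j(\cN)(k)$ for large $k$. The complex $\sC(\cN)$ lies in homological degrees $0,\ldots,r+1$, so only higher cohomology of its terms contributes to $H^i$ for $i\geq1$. Hence $g^{(r+2)(N+1)}$ annihilates $H^i(\sC(\cN)(k))$ for such $i$ and large $k$. The homology sheaves of the cone of $\kappa_\cN$ are annihilated by $g^N$, and $\dim W=r$. So all its hypercohomology is annihilated by $g^{(r+1)N}$. The claim follows.

\emph{Step 3: vanishing.} We show by descending induction on $a$ that the groups \eqref{groups} vanish, for every $c$. For $a=s$ we have $\cN=0$. Let $a<s$. If $g=0$, then $D_a=D_{a+1}$ and there is nothing to prove. So assume that $g\neq0$; then $D_{a+1}$ is a divisor.

Let $Q$ be the cone of $g^m\colon\cN(-m\deg g)\to\cN$. By Step 2, the map
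$$
H^i(F\otimes\cN(k))\longrightarrow H^i(F\otimes Q(k))
$$
is injective for $i\geq1$ and large $k$. The two homology sheaves of $Q$ are annihilated by $\fq_a$ and by $g^m$, hence by $\fq_{a+1}^m\OO_W=\OO_W(-mND_{a+1})$. For complexes with homology in degrees $0$ and $1$, a composite of two maps that vanish on homology is zero in the derived category. Therefore the natural map $Q(-D)\to Q$ is zero for $D=2mND_{a+1}$. By the injectivity above, the map
$$
H^i(F\otimes\cN(-D)(k))\longrightarrow H^i(F\otimes\cN(k))
$$
is zero as well. It follows that $H^i(F\otimes\cN(k))$ embeds in $H^i(F\otimes(\cN\otimes^{\mathbf L}\OO_D)(k))$.

Put $\mathcal L=\omega_W(-\sum c_bD_b)$. If $D_a=W$, then $\cN\otimes^{\mathbf L}\OO_D=\mathcal L|_D$. Otherwise it is the complex $\mathcal L(-D_a)|_D\to\mathcal L|_D$ in homological degrees $1$ and $0$. Each of these sheaves has a filtration with quotients $\cN_{a+1,c'}$, where $c'$ is bounded in terms of $c$ and $mN$. The induction hypothesis gives the required vanishing.

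Taking $a=0$ and $c=0$, we get $H^i(W,F\otimes\omega_W(k))=0$ for $i\geq1$ and large $k$. By Grauert--Riemenschneider vanishing, $R\pi_*\omega_W=\pi_*\omega_W$. The trace splits the pullback $\omega_{\PP^r}\to\pi_*\omega_W$. So the projection formula shows that $H^i(\PP^r,\widetilde M(k-r-1))$ is a direct summand of the vanishing group.
\end{proof}

\section{Proofs of the main theorems}\label{secproof}

We shall construct local matrices at points of $\PP^r$ and pull them back to $\mathbb A^{r+1}\setminus0$. Bounds on the numbers $\ell_i$ are preserved, since restriction to an affine hyperplane such as $x_0=1$ recovers the original matrices. We shall also use that resolutions of bounded ranks can all be given the same length and the same ranks by adding trivial complexes.

\begin{proof}[Proof of Theorem~\ref{equations}]
We may assume that $I\neq0$. By Lemma~\ref{cone}, each stalk of $\widetilde I$ has at most $b_0$ generators, where $b_0$ depends only on $r$ and $\rho$. The space $I_\lambda$ generates $\widetilde I(\lambda)$, so a row $\varphi$ of $b=b_0+r$ general elements of $I_\lambda$ generates it too. Put $M=\ker(\varphi\colon S^b\to S(\lambda))$.

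At every point, $\varphi$ is the first differential of a free resolution
\begin{equation}\label{first}
0\to F_{r-1}\to\cdots\to F_0\xrightarrow{\psi_0}E\xrightarrow{\varphi}\OO
\end{equation}
of the local ring of $V(I)$. By Lemma~\ref{cone}, we can take the ranks to be fixed numbers, and we have $\ell_i(\fa_i)\leq\nu'$, all depending only on $r$ and $\rho$. Off $V(I)$ the complex is split exact and the $\fa_i$ are unit ideals.

Define a template whose equations say that \eqref{first} is a complex and whose open condition is $\ell_i(\fa_i)\leq\nu'$ for all $i$. By the Buchsbaum--Eisenbud criterion, every solution resolves $\ker\varphi$. This gives (T1) and (T2), and (T3) is immediate. The pair $(M,\varphi)$ fits this template.

Since $M$ is zero or has depth at least two, Theorem~\ref{vanishing} gives $\reg M\leq C\lambda+r$. So the ideal $I'=(\varphi)\cong(S^b/M)(-\lambda)$ has regularity at most $(C+1)\lambda+r$. Finally, $I/I'$ has finite length. Hence $S/I$ and $S/I'$ have the same higher local cohomology, and the zeroth local cohomology of $S/I$ is a quotient of that of $S/I'$. Thus $\reg I\leq\reg I'$.
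\end{proof}

A singular variety need not be cut out as a scheme by forms whose degree is that of the variety. The classical equations obtained from projections suffice up to a bounded power.

\begin{Lem}\label{chow}
Let $X\subset\PP^r$ be a variety of degree $d$ and codimension $e$, with ideal sheaf $\mathcal I$. Suppose that $\ell_e(\mathcal I_x)\leq\nu$ for all $x\in X$. Then the ideal sheaf $\mathfrak c$ generated by $r+1$ general elements of $I(X)_d$ satisfies $\mathcal I^{r\nu}\subseteq\mathfrak c\subseteq\mathcal I$.
\end{Lem}

\begin{proof}
Let $\mathfrak d$ be the ideal sheaf generated by $I(X)_d$. Its blowup has dimension $r$, so $\mathfrak c$ and $\mathfrak d$ have the same integral closure. The Brian\c con--Skoda theorem \cite{LS} gives $\overline{\mathfrak c^r}\subseteq\mathfrak c$. It therefore suffices to show that $\mathcal I^\nu\subseteq\overline{\mathfrak d}$. By the valuative criterion, we must prove $\ord_\gamma\mathfrak d\leq\nu\ord_\gamma\mathcal I$ for every arc $\gamma\colon\Spec\Bbbk[[t]]\to\PP^r$ not contained in $X$.

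Let $x=\gamma(0)$, and let $\Pi$ be a general $e$-plane through $x$. Choose a hyperplane at infinity missing $x$ and the finite set $X\cap\Pi$. Take affine coordinates $(z,y)\in\mathbb A^{r-e}\times\mathbb A^e$ centered at $x$ with $\Pi=\{z=0\}$. The projection $z$ is finite of degree $d$ on $X$. Its local degree at $x$ is at most $\nu$, and is zero if $x\notin X$.

For a linear form $l$ in $y$, let $P_l(z,T)$ be the characteristic polynomial of $l$ for this projection. Then $P_l(z,l(y))$ has degree $d$ and vanishes on $X$. Along $\gamma$ it takes the value
$$
\prod_{j=1}^d\bigl(l(\gamma)-l(p_j)\bigr),
$$
where $p_1,\ldots,p_d$ are the points of $X$ over $z(\gamma)$, counted with local degrees. Their coordinates are Puiseux series of nonnegative order, and at most $\nu$ of them specialize to $x$.

For general $l$, the order of the $j$-th factor is the least order of a coordinate of $\gamma-p_j$. It is zero unless $p_j$ specializes to $x$. In that case it is at most $\ord_\gamma\mathcal I$, because $f(\gamma)=f(\gamma)-f(p_j)$ for every polynomial $f$ vanishing on $X$. The inequality follows.
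\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
We may fix the codimension $e$. Put $M=I(X)\subset E=S$ and $\lambda=\deg X$. Let $\varphi$ be the row of $r+1$ forms from Lemma~\ref{chow}.

Let $G$ be the minimal resolution of $\OO_{X,x}$. We first bound $\ell_i(\fa_i)$ for $i\leq e$. Each $f\in\fa_1$ is null-homotopic on $G$, say $f\cdot\mathrm{id}_{G_i}=\partial_{i+1}h+h\partial_i$. Since $\rank G_i=\rank\partial_i+\rank\partial_{i+1}$, expanding the determinant gives $f^{\rank G_i}\in\fa_i$. Hence $\fa_1^{\nu^2}\subseteq\fa_i$. Together with $\ell_e(\fa_1)\leq\nu$, this gives $\ell_i(\fa_i)\leq\nu'$ for $i\leq e$, where $\nu'$ depends only on $r$ and $\nu$.

Add trivial complexes so that all the local resolutions, including split ones at points off $X$, take the form
$$
0\to F_r\to\cdots\to F_0\xrightarrow{\psi_0}E=\OO
$$
with fixed ranks. Let $\psi_0^{(r\nu)}$ be the row of all monomials of degree $r\nu$ in the entries of $\psi_0$. Define a template with unknowns $\varphi,\psi_0,\ldots,\psi_r,A,B$, with equations
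$$
\psi_{i-1}\psi_i=0,\qquad\varphi=\psi_0A,\qquad\psi_0^{(r\nu)}=\varphi B,
$$
and with open conditions
\begin{gather*}
\ell_e(\fa_1)\leq\nu,\qquad\ell_{e+1}(\fj)\leq\nu,\\
\ell_i(\fa_i)\leq\nu'\ \text{ for }i\leq e,\qquad\ell_{i+1}(\fa_i)\leq\nu\ \text{ for }i>e.
\end{gather*}
Here $\fa_i$ is formed from $\partial_i=\psi_{i-1}$, and $\fj$ from $\psi_0$ and its Jacobian matrix. By Lemma~\ref{chow}, the required local matrices exist for the pair $(M,\varphi)$.

Condition (T1) follows from the Buchsbaum--Eisenbud criterion. Condition (T3) holds with exponents $1$ for $A$ and $-1$ for $B$. For (T2), take a solution over $K$, and let $P$ be an associated prime of $K[[\xi]]/\fa_1$, of height $i$. The projective dimension at $P$ is $i$, so $\fa_i\subseteq P$. The open conditions exclude both $i<e$ and $i>e$. Thus $i=e$, and $P$ does not contain $\fj$. The Jacobian criterion shows that $\fa_1$ and $P$ agree after localizing at $P$. Hence $\fa_1$ is a radical ideal. The equations now give $\im\psi_0=\fa_1=\sqrt{(\varphi)}$, which proves (T2).

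The template depends only on $r$, $e$ and $\nu$. Theorem~\ref{vanishing} gives $\reg X\leq C\deg X+r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mult}]
(1) The regularity of the associated graded ring of a Cohen--Macaulay local ring is bounded in terms of its dimension and multiplicity \cite{RTV}. Apply Theorem~\ref{equations}.

(2) The tangent cones of a variety are equidimensional. Reduced equidimensional subschemes of $\PP^{r-1}$ of degree at most $\mu$ form a bounded family, by the theory of Chow varieties, so their regularity is bounded. Apply Lemma~\ref{cone} and Theorem~\ref{degree}.

(3) Here $\fa_i$ is the unit ideal for $i>e$, and $\ell_e(\fa_1)$ is the multiplicity. Passing to an Artinian reduction shows that the local Betti numbers are at most $2^e\mu$. So $\nu(X,x)\leq2^e\mu$, and Theorem~\ref{degree} applies.
\end{proof}

The slope in Theorem~\ref{equations} must grow with $\rho$, already in $\PP^3$.

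\begin{Ex}
For $\lambda\geq\theta\geq2$, consider the following variant of Caviglia's ideals:
$$
I=(z_2^{\lambda-1}y_1-y_2^{\lambda-1}z_1,\ y_1^\theta,\ z_1^\theta)\subset\Bbbk[y_1,z_1,y_2,z_2].
$$
The scheme $V(I)$ is supported on a line. At each of its points it is given by $(u,v^\theta)$ in suitable local coordinates, so all its tangent cones have regularity $\theta-1$. By \cite[Theorem 4.3]{Choe} we have $\reg I\geq\theta\lambda-1$. Hence $C(3,\rho)\geq\rho+1$ for $\rho\geq1$. Taking $\theta=\lambda$ shows that the hypothesis on tangent cones cannot be omitted.
\end{Ex}

\begin{Rmk}
By Theorem~\ref{degree}, the number $\max_x\nu(X,x)$ is unbounded along every sequence of varieties in a fixed $\PP^r$ for which $\reg X/\deg X$ is unbounded. This applies in particular to the unprojections of \cite{Choe}. The last two entries of \eqref{nu} serve to recognize reducedness from a finite jet. We do not know whether a bound on the regularity of the tangent cones alone gives a bound linear in $\deg X$.
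\end{Rmk}

\end{document}
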